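\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\la}{\lambda}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Multiplicity-free plethysms]{A short proof of the classification of\\
multiplicity-free plethysms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, computer-free proof of the Bessenrodt--Bowman--Paget
classification of multiplicity-free plethysms of Schur functions. The main
step is to show that the largest coefficient of $s_\nu\circ s_\mu$ cannot
decrease when a row or a column is inserted into $\nu$. The same argument
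proves their monotonicity conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Two Schur functions can be combined by the outer product, by the Kronecker
product, or by plethysm. For each operation one can ask when no Schur function
occurs twice in the result. Stembridge \cite{St} answered this for the outer
product, and Bessenrodt and Bowman \cite{BB} for the Kronecker product. For
plethysm, special cases were studied by Carini and Remmel \cite{CR,Ca}, and the
full answer is due to Bessenrodt, Bowman and Paget. We give a new proof of
their theorem. A partition is called \emph{linear} if it has only one row or
only one column.

\begin{thm}[{\cite[Theorem 1.1]{BBP}}]\label{main}
Let $\nu\vdash n$ and $\mu\vdash m$, with $n,m\geq1$. The cases in which
$s_\nu\circ s_\mu$ is multiplicity-free are exactly these:
\begin{itemize}
\item[(i)] $n=1$ or $m=1$;
\item[(ii)] $n=2$, and $\mu$ is a hook or has one of the forms $(a^b)$,
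$(a+1,a^{b-1})$, $(a^b,1)$, $(a^{b-1},a-1)$;
\item[(iii)] $m=2$, and $\nu$ is linear or is one of $(3,1)$, $(4,1)$,
$(2^2)$, $(3^2)$, $(2^2,1)$, $(2,1^a)$ with $1\leq a\leq6$;
\item[(iv)] $\nu$ and $\mu$ are linear, $n+m\leq8$, and $(\nu,\mu)$ is none of
\[((5),(3)),\quad((1^5),(1^3)),\quad((4),(4)),\quad((4),(1^4));\]
or $(\nu,\mu)$ is one of
\begin{gather*}
((1^2),(4,2)),\quad((1^2),(2^2,1^2)),\quad((2,1),(3)),\quad((2,1),(1^3)),\\
((1^3),(6)),\quad((1^3),(1^6)),\quad((1^3),(2^2)).
\end{gather*}
\end{itemize}
\end{thm}

The proof in \cite{BBP}, which is the only one we know of, has two long parts.
Case (ii) is established by constructing the domino tableaux of Carr\'e and
Leclerc \cite{CL} and comparing their spins. The converse is proved by finding
``seeds'' of multiplicity and enlarging them. There $\nu$ is enlarged only
along its first row, so infinite families of seeds have to be computed, mostly
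with plethystic tableaux. A computer deals with the small cases.

We keep the strategy of seeds but replace both parts. In Section~\ref{sec:2}
we show that \emph{any} row or column may be inserted into $\nu$. The proof is
a multiplication by one determinant, and odd variables allow rows to be
treated in the same way as columns. Finitely many seeds then suffice. In
Section~\ref{sec:3} we deduce (ii) from two bounds on Littlewood--Richardson
coefficients, without decomposing any of the products. The seeds are verified
in Section~\ref{sec:4}, and Section~\ref{sec:5} shows that they account for
every unlisted pair. A finite calculation remains, but it can be done by hand:
it consists of the seeds and the eight expansions in Section~\ref{sec:data}.
No result of \cite{BBP} is used.

The same determinant gives the following inequality. It is Conjecture~1.2 of
\cite{BBP}. Law and Okitani \cite{LO} proved that the resulting sequences of
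coefficients stabilise, and the inequality itself is recorded as open by Paget
and Wildon \cite{PW}.

\begin{thm}\label{conj}
If $\nu$ is a non-empty partition and $\la\vdash2|\nu|$, then
\[
\langle s_\nu\circ s_{(2)},s_\la\rangle\leq
\langle s_{\nu\sqcup(1)}\circ s_{(2)},s_{(\la+(1))\sqcup(1)}\rangle .
\]
\end{thm}

\section{Partitions, symmetric functions and monotonicity}\label{sec:2}

\subsection{Partitions and their minors}
We write $\la^T$ for the conjugate of $\la$ and $\ell(\la)$ for its number of
rows. Inserting a row of length $r$ into $\la$ gives $\la\sqcup(r)$, and
inserting a column of length $r$ gives $\la+(1^r)$. We call $\alpha$ a
\emph{minor} of $\la$, and write $\alpha\preceq\la$, if $\alpha$ can be
obtained from $\la$ by deleting rows and columns and closing up the gaps. We
use the following observations freely.
\begin{itemize}
\item The minors of a rectangle are the rectangles contained in it.
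\item A partition with exactly two removable nodes has the form
$((c+e)^b,c^d)$ with $b,c,d,e\geq1$. Lowering any of these four parameters
gives a minor.
\item A partition with at least three removable nodes has $(3,2,1)$ as a
minor: keep the rows and columns through three of them.
\item A partition that is not a hook has $(2^2)$ as a minor: keep its first
two rows and columns.
\end{itemize}

\subsection{Symmetric functions}
Our reference is \cite[Chapter I]{Mac}. In subscripts we abbreviate $(4,2,1)$
to $421$, and $f^\perp$ is the adjoint of multiplication by $f$. For
$\nu\vdash n$ and $\mu\vdash m$ put
\[
p(\nu,\mu,\la)=\langle s_\nu\circ s_\mu,s_\la\rangle,\qquad
p(\nu,\mu)=\max_\la p(\nu,\mu,\la).
\]
We recall some classical formulas. First, by \cite[I.8, Ex.~1]{Mac},
\begin{equation}\label{omega}
p(\nu,\mu,\la)=
\begin{cases}
p(\nu,\mu^T,\la^T)&\text{for $m$ even,}\\
p(\nu^T,\mu^T,\la^T)&\text{for $m$ odd.}
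\end{cases}
\end{equation}
The list in Theorem~\ref{main} is stable under this symmetry.

Next, if $\beta$ has distinct parts, let $ss[\beta]$ be the partition with
Frobenius symbol $(\beta_1,\beta_2,\ldots\mid\beta_1-1,\beta_2-1,\ldots)$. By
\cite[I.8, Ex.~6]{Mac},
\begin{equation}\label{HE}
H_n:=h_n\circ s_2=\sum_{\beta\vdash n}s_{2\beta},\qquad
E_n:=e_n\circ s_2=\sum_{\beta\vdash n\text{ with distinct parts}}s_{ss[\beta]}.
\end{equation}
Thus $E_1=s_2$, $E_2=s_{31}$, $E_3=s_{411}+s_{33}$, $E_4=s_{5111}+s_{431}$ and
$E_5=s_{61111}+s_{5311}+s_{442}$.

Let $p_k$ be a power sum. Littlewood's formula \cite{Li} says that
$\langle p_k\circ s_\mu,s_\la\rangle=0$ if $\la$ has non-empty $k$-core, and
that otherwise
\begin{equation}\label{quot}
\langle p_k\circ s_\mu,s_\la\rangle
=\pm\langle s_{\la^{(1)}}\cdots s_{\la^{(k)}},s_\mu\rangle ,
\end{equation}
where $(\la^{(1)},\ldots,\la^{(k)})$ is the $k$-quotient of $\la$. For $k=2$
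the sign is $(-1)^v$, where $v$ counts the vertical dominoes in any domino
tiling of $\la$.

The rest of this subsection is needed only for the finite calculations.
Specialising to two variables shows that, for $r\leq mn/2$,
\begin{equation}\label{tworow}
p(\nu,(m),(mn-r,r))=[q^r]\,(1-q)\,s_\nu(1,q,\ldots,q^m),
\end{equation}
and the right side is given by the hook-content formula.

Expanding the dual Jacobi--Trudi determinant along its first row gives, for
$\ell(\alpha)\leq k$,
\begin{equation}\label{col}
\langle F,s_{\alpha+(1^k)}\rangle=\langle F_{[k]},s_\alpha\rangle,
\qquad\text{where } F_{[k]}=\sum_{j\geq0}(-1)^jh_j\,e_{k+j}^\perp F .
\end{equation}
Substituting $h_m[X-z]=h_m-zh_{m-1}$ into $s_\nu$ gives
\begin{equation}\label{newell}
e_k^\perp(s_\nu\circ h_m)=\sum_{\sigma\vdash k}
(s_{\nu/\sigma}\circ h_m)(s_{\sigma^T}\circ h_{m-1}).
\end{equation}
These two identities compute $s_\nu\circ h_m$ from smaller plethysms; compare
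\cite{Ne} and \cite[Theorem A]{LO}.

Dually, for $\alpha_1\leq k$ the coefficient of $s_{(k)\sqcup\alpha}$ in $F$
equals that of $s_\alpha$ in $F^{[k]}=\sum_j(-1)^je_jh_{k+j}^\perp F$. Take
$F=e_n\circ s_{22}$. Since $s_{22}[X+z]=s_{22}+zs_{21}+z^2s_2$, we obtain
\begin{equation}\label{row}
\begin{split}
F^{[2n]}&=E_n,\qquad F^{[2n-1]}=s_{21}E_{n-1}-s_1E_n,\\
F^{[2n-2]}&=s_{22}E_{n-1}+(e_2\circ s_{21})E_{n-2}-s_1s_{21}E_{n-1}+e_2E_n ,
\end{split}
\end{equation}
where $e_2\circ s_{21}=s_{411}+s_{33}+s_{321}+s_{2211}$.

\subsection{Schur functors on superspaces}
Let $V$ be a complex superspace with even part of dimension $a$ and odd part
of dimension $b$. Fix an ordered homogeneous basis. A \emph{singular vector}
in a $\gl(V)$-module is a weight vector killed by all strictly upper
triangular matrices. Schur functors $\Sch_\la$ are defined as usual, with
permutations acting on tensors by the sign rule. We need two standard facts.

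\begin{itemize}
\item[(S1)] (Berele--Regev \cite{BR}, Sergeev \cite{Se}; see also \cite{CW}.)
The module $\Sch_\la V$ is non-zero if and only if $\la$ does not contain the
node $(a+1,b+1)$. The non-zero $\Sch_\la V$ are irreducible and pairwise
non-isomorphic. Each has a unique line of singular vectors, whose weight (the
\emph{highest weight}) determines $\la$. If $V$ is purely even this weight is
$\la$, and if $V$ is purely odd it is $\la^T$.
\item[(S2)] The following decompositions come from representations of
symmetric groups, and so hold for superspaces (see \cite[\S1]{De}):
\begin{gather*}
\Sch_\nu(\Sch_\mu V)\cong\bigoplus_\la(\Sch_\la V)^{\oplus p(\nu,\mu,\la)},
\qquad
\Sym(M\otimes W)\cong\bigoplus_\nu\Sch_\nu M\otimes\Sch_\nu W,\\
\Sch_\mu(V'\oplus V'')\cong\bigoplus_\kappa\Sch_\kappa V'\otimes
\Sch_{\mu/\kappa}V''.
\end{gather*}
\end{itemize}
Here $\Sym$ of a superspace is the polynomial algebra on its even part,
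tensored with the exterior algebra on its odd part.

\subsection{Inserting rows and columns}
Both lemmas below are proved by multiplying singular vectors by a singular
non-zero-divisor. For ordinary vector spaces this method is well known; see
\cite{Br} and \cite[Theorems 1.1--1.3]{dBPW}. The first lemma is a variant of
those results and of Newell's theorem \cite{Ne}.

\begin{lem}\label{inner}
If $\mu'$ is $\mu+(1^r)$ or $\mu\sqcup(r)$, with $r\geq1$, then
$p(\nu,\mu')\geq\max\{p(\nu,\mu),p(\nu^T,\mu)\}$.
\end{lem}

\begin{proof}
By \eqref{omega} we may assume that $\mu'=\mu+(1^r)$. Let $V$ be an ordinary
vector space of large dimension. The multihomogeneous coordinate ring
$R=\bigoplus_\alpha\Sch_\alpha V$ of the flag variety is a domain
\cite[\S8.4]{Fu}, and hence so is $R^{\otimes n}$. Let $Z_{\mu,\la}$ be the
space of singular vectors of weight $\la$ in
$(\Sch_\mu V)^{\otimes n}\subset R^{\otimes n}$. By Schur--Weyl duality, the
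irreducible $\mathfrak S_n$-module labelled by $\nu$ occurs $p(\nu,\mu,\la)$
times in $Z_{\mu,\la}$.

Choose a non-zero singular vector $f$, of weight $\tau$ say, among either the
symmetric or the alternating tensors in $(\Sch_{(1^r)}V)^{\otimes n}$.
Multiplication by $f$ embeds $Z_{\mu,\la}$, or respectively
$Z_{\mu,\la}\otimes\mathrm{sgn}$, in $Z_{\mu',\la+\tau}$. The two choices give
the two inequalities.
\end{proof}

The second lemma is the key to the paper. Its column case is the familiar
semigroup property, and its row case is the reason for using superspaces. The
weights in the proof correspond to the signed weights that Paget and Wildon
\cite{PW} use to prove stability.

\begin{lem}\label{outer}
If $\mu\neq\varnothing$ and $\nu'$ is $\nu+(1^r)$ or $\nu\sqcup(r)$, then
$p(\nu',\mu)\geq p(\nu,\mu)$.
\end{lem}

\begin{proof}
Put $N=m(n+r)$. Let $W$ have basis $w_1,\ldots,w_N$, purely even if we are
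inserting a column and purely odd if we are inserting a row. In both cases
(S1) shows that the highest weight of $\Sch_{\nu'}W$ is that of $\Sch_\nu W$
plus $(1^r)$.

Choose a removable node $(i,j)$ of $\mu$, and let $\kappa$ be the partition
left by removing it. Let $V'$ have $i-1$ even and $j-1$ odd basis vectors. By
(S1), $\Sch_\alpha V'=0$ exactly when $\alpha$ contains $(i,j)$. In particular
$\Sch_\kappa V'$ has a non-zero singular vector $u$. Let $V''$ have basis
$v_1,\ldots,v_N$, all of one parity, chosen so that $u\otimes v_s$ has the
parity of $W$. Put $V=V'\oplus V''$, with the basis of $V'$ coming first.

Grade $M=\Sch_\mu V$ by degree in $V''$. By (S2), its components of degrees
$0$ and $1$ are
\[
M_0=\Sch_\mu V'=0,\qquad M_1=\Sch_\kappa V'\otimes V''.
\]
Put $x_s=u\otimes v_s\in M_1$. The elements $x_s\otimes w_t$ are linearly
independent even generators of $A=\Sym(M\otimes W)$. Therefore
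\[
f=\det(x_s\otimes w_t)_{1\leq s,t\leq r}
\]
is a non-zero polynomial in the even generators, and so is not a zero-divisor
in $A$.

The element $f$ is singular for $\gl(V)\oplus\gl(W)$. Indeed, the strictly
upper triangular matrices in $\gl(V')$ kill each $x_s$, because they kill $u$.
So do the elements of $\Hom(V'',V')$, because they map $M_1$ to $M_0$. The
strictly upper triangular matrix units in $\gl(V'')$ and $\gl(W)$ either kill
all entries of the determinant or replace one row or column by an earlier one.
Finally $f$ is a weight vector, of $\gl(W)$-weight $(1^r)$.

By (S2),
\[
A\cong\bigoplus_{\sigma,\la}
(\Sch_\la V\otimes\Sch_\sigma W)^{\oplus p(\sigma,\mu,\la)} .
\]
For $|\sigma|\leq n+r$ and $|\la|=m|\sigma|$, the module
$\Sch_\la V\otimes\Sch_\sigma W$ is non-zero by our choice of $N$. Let
$A_{\sigma,\la}$ be the space of singular vectors in $A$ having its highest
weight. By (S1), $\dim A_{\sigma,\la}=p(\sigma,\mu,\la)$, and every non-zero
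singular vector of degree at most $n+r$ lies in one of these spaces. If
$A_{\nu,\la}\neq0$, multiplication by $f$ therefore embeds it in
$A_{\nu',\la'}$ for some $\la'$. Hence
$p(\nu,\mu,\la)\leq p(\nu',\mu,\la')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conj}]
In the proof above take $\mu=(2)$, $r=1$ and $W$ odd. Then $V'$ is an odd line
and $V''$ is even. Put $\ell=\ell(\la)$. The component of $\Sch_\la V$ of
least degree in $V''$ is $\Sch_{(1^\ell)}V'\otimes\Sch_{\la-(1^\ell)}V''$, so
the highest weight of $\Sch_\la V$ is $(\ell\,;\la-(1^\ell))$. The
$\gl(V)$-weight of $f$ is $(1\,;(1))$. Adding these gives
$\la'=(\la+(1))\sqcup(1)$.
\end{proof}

Applying Lemma~\ref{inner} and then Lemma~\ref{outer}, each repeatedly, gives
the form of monotonicity that we shall use.

\begin{cor}\label{mono}
Let $\nu_0\preceq\nu$ and $\mu_0\preceq\mu$ be non-empty. Then
$p(\nu,\mu)\geq p(\nu_0,\mu_0)$. If $\mu_0\neq\mu$, then also
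$p(\nu,\mu)\geq p(\nu_0^T,\mu_0)$.
\end{cor}

\section{The listed products have no multiplicities}\label{sec:3}

We start with case (ii). Write $f\leq g$ if $g-f$ is Schur positive. If a
horizontal or vertical line cuts a skew diagram $D$ into pieces $D_1$ and
$D_2$, then
\begin{equation}\label{cut}
s_D\leq s_{D_1}s_{D_2}.
\end{equation}
For a horizontal line, slide the upper piece to the right until the pieces
share no column. Littlewood--Richardson tableaux remain semistandard and keep
their row reading words, which proves \eqref{cut}. The vertical case follows
by conjugation.

\begin{lem}\label{bounds}
Let $\mu\neq\varnothing$ be a hook or of the form $(a^{b-1},a-1)$. Then
$\langle s_\alpha s_\beta,s_\mu\rangle\leq1$ and
$\langle s_\mu^2,s_\la\rangle\leq2$ for all partitions $\alpha,\beta,\la$.
\end{lem}

\begin{proof}
We have $\langle s_\mu^2,s_\la\rangle=\langle s_{\la/\mu},s_\mu\rangle$, so we
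may assume that $\la\supseteq\mu$.

Suppose that $\mu$ is a hook. Specialising to one even variable $1$ and one
odd variable $q$ is a ring homomorphism. It sends $s_{(a,1^b)}$ to $q^b(1+q)$,
and the other Schur functions of positive degree to $0$. Hence the coefficient
of a hook in a product of $k\geq1$ Schur functions of positive degree is $0$
or a binomial coefficient $\binom{k-1}{t}$. Taking $k\leq2$ gives the first
bound. Cut $\la/\mu$ below row $1$, and then cut the lower piece to the right
of column $1$. The pieces are a row, a column and the diagram of a partition.
So \eqref{cut} and the case $k\leq3$ give the second bound.

Now let $\mu=(a^{b-1},a-1)$ and $\rho=(a^b)$, so that $s_\mu=s_{\rho/(1)}$. The
skew function $s_{\rho/\beta}$ is $0$ unless $\beta\subseteq\rho$. In that
case it is $s_{\beta^c}$, where $\beta^c$ is the complement of $\beta$ in
$\rho$, rotated by a half turn. Hence
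\[
\langle s_\alpha s_\beta s_1^k,s_\mu\rangle
=\langle s_\alpha s_\beta s_1^{k+1},s_\rho\rangle
=\langle s_1^{k+1},s_{\beta^c/\alpha}\rangle\leq(k+1)!\,.
\]
Taking $k=0$ gives the first bound. Cut $\la/\mu$ below row $b$, and then cut
the upper piece to the right of column $a$. The pieces are the diagrams of two
partitions and at most one further node, $(b,a)$. So \eqref{cut} and the case
$k\leq1$ give the second bound.
\end{proof}

\begin{prop}\label{squares}
The products in Theorem~\ref{main}(ii) are multiplicity-free.
\end{prop}

\begin{proof}
For $\nu\vdash2$ we have
\begin{equation}\label{half}
s_\nu\circ s_\mu=\tfrac12(s_\mu^2\pm p_2\circ s_\mu),
\end{equation}
with the plus sign for $\nu=(2)$. If $\mu$ is as in Lemma~\ref{bounds}, then
that lemma and \eqref{quot} bound every coefficient by $\frac12(2+1)<2$. (The
multiplicity-freeness of $p_2\circ s_\mu$, which enters here, is the subject
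of \cite{Ca}.)

For $\mu=(a^b,1)$, let $V=\mathbb C^{2b+2}$. Then
$\Sch_\mu V\cong(\Sch_{(a^{b+1},a-1)}V)^*\otimes\det^a$. Duals and twists by
the determinant preserve multiplicity-freeness, so $\Sch_\nu(\Sch_\mu V)$ is
multiplicity-free by the previous case. This suffices, because every
constituent of $s_\mu^2$ has at most $2b+2$ rows. Finally, $(a+1,a^{b-1})$ is
conjugate to $(b^a,1)$, and $(a^b)\preceq(a^b,1)$.
\end{proof}

Next we treat the hooks in case (iii), using the expansion that is applied to
$(2,1^{n-2})$ in \cite{BBP}.

\begin{prop}\label{hooks}
Let $n\geq3$. Then $p((n-1,1),(2))=1$ if and only if $n\leq5$, and
$p((2,1^{n-2}),(2))=1$ if and only if $n\leq8$.
\end{prop}

\begin{proof}
By Pieri's rule the two plethysms are $H_{n-1}s_2-H_n$ and $E_{n-1}s_2-E_n$.
In the first case let $\beta$ range over Young diagrams and put
$D(\beta)=2\beta$. In the second let $\beta$ range over shifted diagrams and
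put $D(\beta)=ss[\beta]$. Then $D(\beta)$ arises by replacing each node
$(i,j)$ of $\beta$ with two nodes in different columns. These are
$(i,2j-1),(i,2j)$ in the first case and $(i,j+1),(j,i)$ in the second.

Suppose that $s_\la$ occurs at least twice in $H_{n-1}s_2$, respectively
$E_{n-1}s_2$. Then $\la$ contains $D(\beta)\cup D(\beta')=D(\beta\cup\beta')$
for two different diagrams $\beta,\beta'$ of size $n-1$. Comparing sizes,
$\la=D(\gamma)$ for a diagram $\gamma$ of size $n$. For any such $\gamma$,
Pieri's rule and \eqref{HE} show that the coefficient of $s_{D(\gamma)}$ in
the plethysm is one less than the number of removable nodes of $\gamma$. So
there is a multiplicity exactly when some $\gamma$ of size $n$ has at least
three removable nodes. The smallest such Young diagram is $(3,2,1)$, the
smallest such shifted diagram is $(5,3,1)$, and lengthening the first row
gives every larger size.
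\end{proof}

\begin{cor}\label{suff}
Every product listed in Theorem~\ref{main} is multiplicity-free.
\end{cor}

\begin{proof}
Case (i) is trivial. We may use \eqref{omega} throughout. By \eqref{HE} and
Propositions~\ref{squares} and \ref{hooks}, only finitely many pairs remain.
By Corollary~\ref{mono}, the value of $p$ at each of them is at most its value
at one of
\begin{gather*}
((3^2),(2)),\quad((2^2,1),(2)),\quad((1^2),(4,2)),\quad((1^3),(2^2)),\\
((2,1),(3)),\quad((1^3),(6)),\quad((1^4),(4)),\quad((1^5),(3)).
\end{gather*}
Here the second inequality of Corollary~\ref{mono} is used for $\nu=(3)$ with
$m\leq5$, and for $((4),(3))$. These eight products are expanded in
Section~\ref{sec:data}, and all their coefficients are $0$ or $1$.
\end{proof}

\section{Seeds of multiplicity}\label{sec:4}

We call the pairs in the next proposition \emph{seeds}. Many of them, and
several of the partitions $\la$ used to detect their multiplicities, appear in
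\cite{BBP}.

\begin{prop}\label{seeds}
We have $p(\nu,\mu)\geq2$ for the following pairs.
\[
\begin{array}{c|l}
\mu&\nu\\\hline
(2)&(5,1),\ (2,1^7),\ (3,2),\ (4^2),\ (2^3),\ (2^2,1^2),\ (3,1^2),\ (3^2,1)\\
(3)&(3,1),\ (2^2),\ (2,1^2),\ (5),\ (1^6)\\
(4)&(2,1),\ (4)\\
(6)&(3)\\
(2,1)&(3),\ (1^3),\ (2,1),\ (2^2)\\
(2^2)&(3),\ (2,1),\ (2^2),\ (1^4)\\
(4,2)&(2)\\
(3,2,1)&(2),\ (1^2)
\end{array}
\]
\end{prop}

\begin{proof}
\emph{The case $\mu=(2)$.} Proposition~\ref{hooks} covers $(5,1)$ and
$(2,1^7)$. For the others we expand $s_\nu$ by the Jacobi--Trudi or Pieri
formula. The last column below gives the coefficient of $s_\la$ term by term,
and each total is $2$.
\[
\begin{array}{c|c|c|c}
\nu&s_\nu\circ s_2&\la&\text{coefficient}\\\hline
(3,2)&H_3H_2-H_4H_1&(6,2,2)&4-2\\
(4^2)&H_4^2-H_5H_3&(10,4,2)&13-11\\
(2^3)&E_3^2-E_4E_2&(6,4,2)&4-2\\
(2^2,1^2)&E_4E_2-E_5E_1&(5,4,2,1)&4-2\\
(3,1^2)&E_3H_2-E_4H_1+E_5&(6,3,1)&3-1+0\\
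(3^2,1)&(s_{33}\circ s_2)H_1-H_4H_3+H_5H_2&(9,3,2)&4-5+3
\end{array}
\]
Each entry comes from expanding a few skew functions $s_{\la/\kappa}$, using
\eqref{HE} and, in the last row, Section~\ref{sec:data}. The largest case is
$\la=(10,4,2)$. There $\kappa=(8),(6,2),(4,4),(4,2,2)$ give
$h_2s_{42},\,h_4h_2^2,\,h_6h_2,\,h_6h_2$, which have $3,6,2,2$ constituents
with all parts even. Likewise $\kappa=(6),(4,2),(2,2,2)$ give
$h_4s_{42},\,h_6h_2^2,\,s_{82}$, which have $4,6,1$.

\smallskip
\emph{The case $\mu=(m)$ with $m\geq3$.} Five seeds follow from
\eqref{tworow}, because in each row below the coefficient of $q^r$ is $2$.
\[
\begin{array}{c|c|l|c}
\nu&m&(1-q)s_\nu(1,q,\ldots,q^m)&r\\\hline
(3,1)&3&q(1-q^5)(1+q+q^2)(1+q^2+q^4)&3\\
(2^2)&3&q^2(1-q^5)(1+q^2)^2&4\\
(2,1)&4&q(1-q^5)(1+q^3)(1+q+q^2+q^3)&4\\
(4)&4&\prod_{i=5}^8(1-q^i)\big/\prod_{i=2}^4(1-q^i)&4\\
(3)&6&\prod_{i=7}^9(1-q^i)\big/\prod_{i=2}^3(1-q^i)&6
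\end{array}
\]
By \eqref{col} and \eqref{newell}, and since $h_2\circ h_3=s_6+s_{42}$,
\begin{align*}
p((5),(3),(9,4,2))
&=\langle(s_6+s_{42})E_3-h_1h_3E_4+h_2E_5,\,s_{831}\rangle=3-1+0,\\
p((1^6),(3),(8,5,3,1,1))&=\langle h_3H_5-h_1H_6,\,s_{742}\rangle=3-1.
\end{align*}
The same formulas, with \eqref{tworow}, give
$e_3\circ h_3=s_{63}+s_{711}+s_{531}+s_{333}$. Hence $s_{831}$ occurs three
times in $(e_3\circ h_3)h_3=s_{211}\circ h_3+e_4\circ h_3$. The last summand
is multiplicity-free by Corollary~\ref{suff}, so $p((2,1^2),(3))\geq2$.

\smallskip
\emph{The case $\mu\in\{(2,1),(2^2)\}$ and $n=3$.} If
$\langle p_3\circ s_\mu,s_\la\rangle=0$, then the identities
$3s_{21}=p_1^3-p_3$ and $3(s_3+s_{111})=p_1^3+2p_3$ give
\begin{equation}\label{third}
p((2,1),\mu,\la)=p((3),\mu,\la)+p((1^3),\mu,\la)
=\tfrac13\langle s_\mu^3,s_\la\rangle .
\end{equation}
For $\mu=(2,1)$ take $\la=(4,3,1,1)$, whose $3$-core is $(2,2,1,1)$. Then
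\[
\langle s_\mu^3,s_\la\rangle=\langle s_{21}^2,s_{\la/\mu}\rangle
=\langle s_{21}^2,(s_{31}+s_{22})e_2\rangle=9 .
\]
So \eqref{third} equals $3$. Since $p((3),(2,1))=p((1^3),(2,1))$ by
\eqref{omega}, this proves all three seeds.

For $\mu=(2^2)$ take $\la=(4,4,2,2)$. Its $3$-quotient consists of $(2)$,
$(1^2)$ and $\varnothing$, so \eqref{quot} vanishes. Also
$\langle s_\mu^3,s_\la\rangle=\langle s_{22}^2,s_{22}^2\rangle=6$. So
\eqref{third} equals $2$. As $s_\la$ does not occur in $e_3\circ s_{22}$
(Section~\ref{sec:data}), both seeds follow.

\smallskip
\emph{The case $\mu\in\{(2,1),(2^2)\}$ and $n=4$.} Let $f^\la$ count the
standard tableaux of shape $\la$. The character of $\mathfrak S_{mn}$
corresponding to $s_\nu\circ s_\mu$ has degree
$(mn)!\,f^\nu(f^\mu)^n/(n!\,m!^n)$. If it is multiplicity-free, this is at
most $\sum_\la f^\la$, the number of solutions of $w^2=1$ in
$\mathfrak S_{mn}$. For $\nu=(2^2)$ this fails in both cases, since
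\[
492\,800>140\,152\qquad\text{and}\qquad84\,084\,000>46\,206\,736 .
\]
For $\nu=(1^4)$, take the coefficient of $s_{532}$ in the last formula of
\eqref{row}. We have $s_{532/411}=s_1s_{21}$, $s_{532/33}=h_2^2$,
$s_{532/321}=h_2h_1^2$ and $s_{532/431}=h_1^2$. Therefore
\[
p((1^4),(2^2),(6,5,3,2))=2+4-5+1=2 .
\]

\smallskip
\emph{The case $n=2$.} For $\mu=(4,2)$ and $\la=(6,4,2)$ we have
$\langle s_\mu^2,s_\la\rangle=\langle h_2^3,s_{42}\rangle=3$. As
$p((1^2),\mu)=1$, it follows that $p((2),\mu)\geq2$. For $\mu=(3,2,1)$ and
$\la=(5,4,2,1)$ we have
$\langle s_\mu^2,s_\la\rangle=\langle(s_{31}+s_{22})s_1^2,s_\mu\rangle=4$. The
$2$-quotient of $\la$ consists of $(3,3)$ and $\varnothing$, so \eqref{quot}
vanishes. By \eqref{half}, both coefficients are $2$.
\end{proof}

\section{Completing the classification}\label{sec:5}

In view of Corollary~\ref{suff}, it remains to show that the list is complete.
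Throughout this section we assume that $n,m\geq2$ and $p(\nu,\mu)=1$. By
Corollary~\ref{mono} and Proposition~\ref{seeds}, there is no seed
$(\nu_0,\mu_0)$ with $\nu_0\preceq\nu$ and $\mu_0\preceq\mu$. Nor is there one
with $\nu_0^T\preceq\nu$, $\mu_0\preceq\mu$ and $\mu_0\neq\mu$.

\begin{prop}
If $n=2$, then $(\nu,\mu)$ is listed in Theorem~\ref{main}.
\end{prop}

\begin{proof}
The seeds with $\mu_0=(3,2,1)$ show that $\mu$ has at most two removable
nodes. Rectangles are listed, so let $\mu=((c+e)^b,c^d)$. If one of $b,d$ and
one of $c,e$ equal $1$, then $\mu$ is a hook or has one of the last three
forms in (ii). Otherwise, conjugating if necessary, we have $c,e\geq2$ and so
$(4,2)\preceq\mu$. The seed $((2),(4,2))$ then forces $\mu=(4,2)$ and
$\nu=(1^2)$.
\end{proof}

\begin{prop}
If $m=2$, then $(\nu,\mu)$ is listed in Theorem~\ref{main}.
\end{prop}

\begin{proof}
We may assume that $\mu=(2)$ and that $\nu$ is not linear. If $\nu$ is a
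rectangle, the seeds $(2^3)$ and $(4^2)$ leave only $(2^2)$ and $(3^2)$.
Otherwise the seed $(3,2)$ shows that $\nu$ has exactly two removable nodes,
since $(3,2)\preceq(3,2,1)$. It also shows that $c=1$, so that
$\nu=((1+e)^b,1^d)$. If $b\geq2$, the seeds $(2^3)$, $(2^2,1^2)$ and $(3^2,1)$
force $b=2$, $d=1$ and $e=1$ respectively, and so $\nu=(2^2,1)$. If $b=1$, the
seed $(3,1^2)$ forces $d=1$ or $e=1$, and Proposition~\ref{hooks} applies.
\end{proof}

\begin{prop}
If $n,m\geq3$, then $(\nu,\mu)$ is listed in Theorem~\ref{main}.
\end{prop}

\begin{proof}
First suppose that $\mu$ is not linear. Then it has $(2,1)$ or $(2^2)$ as a
minor. Each of these forms a seed with each of $(3)$, $(2,1)$ and $(2^2)$, so
none of these three is a minor of $\nu$. Hence $\nu=(1^n)$. The seed
$((1^3),(2,1))$ now shows that $\mu$ is not a hook, so $(2^2)\preceq\mu$. The
seed $((3),(2^2))$ forces $\mu=(2^2)$, and the seed $((1^4),(2^2))$ forces
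$n=3$.

If $\mu$ is linear, we may assume by \eqref{omega} that $\mu=(m)$. The seeds
with $\mu_0=(3)$ show that none of $(2^2)$, $(3,1)$ and $(2,1^2)$ is a minor
of $\nu$. So $\nu$ is $(2,1)$ or is linear. If $\nu=(2,1)$, the seed
$((2,1),(4))$ forces $m=3$. If $\nu=(n)$, the seeds $((3),(6))$, $((4),(4))$
and $((5),(3))$ leave
\[
n=3,\ m\leq5\qquad\text{or}\qquad n=4,\ m=3 .
\]
If $\nu=(1^n)$, the same three seeds and $((1^6),(3))$ leave
\[
n=3,\ m\leq6\qquad\text{or}\qquad n=4,\ m\leq4\qquad\text{or}\qquad
n=5,\ m=3 .
\]
All of these pairs occur in (iv).
\end{proof}

These three propositions and Corollary~\ref{suff} prove Theorem~\ref{main}.

\section{Data}\label{sec:data}

Here are the eight expansions used in Corollary~\ref{suff}. For each product
$F$ we give formulas that reduce it to the Littlewood--Richardson rule, and
then list all its constituents. Each has coefficient $1$, in agreement with
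the computer calculations reported in \cite{BBP}.

In (5)--(8), no constituent has more than $n$ rows. Those with at most two
rows come from \eqref{tworow}. Those with $k\geq3$ rows are the
$\alpha+(1^k)$, where $\alpha$ runs over the terms of $F_{[k]}$ with at most
$k$ rows; see \eqref{col} and \eqref{newell}.

\begingroup\raggedright
\begin{enumerate}\setlength{\itemsep}{6pt}

\item $s_{33}\circ s_2=H_3^2-H_4H_2$.

$(9,3)$, $(8,3,1)$, $(8,2,2)$, $(7,5)$, $(7,4,1)$, $(7,3,2)$, $(7,2,2,1)$,
$(6,4,2)$, $(6,4,1,1)$, $(6,3,3)$, $(6,3,2,1)$, $(6,2,2,2)$, $(5,5,2)$,
$(5,4,2,1)$, $(5,3,2,2)$, $(5,3,2,1,1)$, $(4,4,3,1)$, $(4,3,2,2,1)$,
$(3^3,1^3)$.

\item $s_{221}\circ s_2=E_3E_2-E_4E_1$.

$(7,2,1)$, $(6,4)$, $(6,3,1)$, $(6,2,2)$, $(6,2,1,1)$, $(5,4,1)$, $(5,3,2)$,
$(5,3,1,1)$, $(5,2,2,1)$, $(4,4,2)$, $(4,3,2,1)$, $(4,3,1^3)$, $(3^3,1)$.

\item $e_2\circ s_{42}=\frac12(s_{42}^2-p_2\circ s_{42})$, with \eqref{quot}.

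$(8,3,1)$, $(7,5)$, $(7,4,1)$, $(7,3,2)$, $(7,2,2,1)$, $(6,5,1)$, $(6,4,2)$,
$(6,4,1,1)$, $(6,3,3)$, $(6,3,2,1)$, $(5,5,2)$, $(5,4,3)$, $(5,4,2,1)$,
$(5,3,2,2)$, $(4,4,3,1)$.

\item $e_3\circ s_{22}$. Formula \eqref{row} gives the constituents with first
part at least $4$. The others are conjugates of these, by \eqref{omega}.

$(6,4,1,1)$, $(6,3,3)$; $(5,5,2)$, $(5,4,2,1)$, $(5,3,2,2)$, $(5,3,2,1,1)$;
$(4,4,3,1)$, $(4,4,2,1,1)$, $(4,3,3,2)$, $(4,3,2,2,1)$, $(4,2^3,1^2)$;
$(3^3,1^3)$, $(3^2,2^3)$.

\item $s_{21}\circ h_3$. Here $F_{[3]}=s_{21}\circ s_2=H_2H_1-H_3$.

$(8,1)$, $(7,2)$, $(6,3)$, $(5,4)$; $(6,2,1)$, $(5,3,1)$, $(4,3,2)$.

\item $e_3\circ h_6$. Here $F\mapsto F_{[3]}$ sends each of $e_3\circ h_6$,
$h_3\circ h_5$, $e_3\circ h_4$, $h_3\circ h_3$, $E_3$ to the next.

$(15,3)$, $(13,5)$, $(12,6)$, $(11,7)$, $(9,9)$; $(16,1,1)$, $(14,3,1)$,
$(13,4,1)$, $(12,5,1)$, $(11,6,1)$, $(10,7,1)$; $(11,5,2)$, $(9,7,2)$;
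$(12,3,3)$, $(10,5,3)$, $(9,6,3)$; $(8,5,5)$, $(7,7,4)$.

\item $e_4\circ h_4$. Here $F_{[4]}=G$ and $F_{[3]}=h_4(h_3\circ h_3)-h_1G$,
where $G=h_4\circ h_3$. In turn $G_{[4]}=E_4$, $G_{[3]}=h_3E_3-h_1E_4$, and
$h_3\circ h_3=s_9+s_{72}+s_{63}+s_{522}+s_{441}$.

$(10,6)$; $(12,3,1)$, $(11,4,1)$, $(10,5,1)$, $(10,4,2)$, $(10,3,3)$,
$(9,6,1)$, $(9,5,2)$, $(9,4,3)$, $(8,7,1)$, $(8,6,2)$, $(8,5,3)$, $(7,6,3)$,
$(7,5,4)$; $(13,1^3)$, $(11,3,1,1)$, $(10,4,1,1)$, $(9,5,1,1)$, $(9,3,3,1)$,
$(8,5,2,1)$, $(8,4,3,1)$, $(7,7,1,1)$, $(7,5,3,1)$, $(7,3^3)$, $(6,5,3,2)$,
$(5^3,1)$.

\item $e_5\circ h_3$. Here $F_{[5]}=H_5$, $F_{[4]}=h_3H_4-h_1H_5$ and
$F_{[3]}=(s_{51}+s_{33})H_3-h_1h_3H_4+h_2H_5$.

$(9,4,2)$, $(8,6,1)$, $(8,4,3)$, $(7,6,2)$, $(7,4,4)$, $(6,6,3)$;
$(10,3,1,1)$, $(9,4,1,1)$, $(8,5,1,1)$, $(8,4,2,1)$, $(8,3,3,1)$, $(7,5,2,1)$,
$(7,4,3,1)$, $(6,5,3,1)$, $(6,4,3,2)$, $(6,3^3)$; $(11,1^4)$, $(9,3,1^3)$,
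$(7,5,1^3)$, $(7,3,3,1,1)$, $(5,5,3,1,1)$, $(5,3^3,1)$, $(3^5)$.

\end{enumerate}
\endgroup

\end{document}
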